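\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\eps}{\varepsilon}

\title{\bf Bounded Metrics Capture the\\ Approximability of Metric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the metric TSP is no harder to approximate than its restriction to
integer distances bounded by a large constant. For every $\eps>0$ there is a
constant $B$, independent of the number of points, and a deterministic polynomial
time reduction from the metric TSP to the TSP with distances in $\{1,\ldots,B\}$
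that loses a factor of at most $1+\eps$. Hence the approximation thresholds of
the bounded problems converge to the threshold of the general problem, and every
NP-hardness gap for general metrics is matched, up to a factor $1+\eps$, in
bounded metrics.
\end{abstract}

\section{Introduction}

We begin with the two problems that we compare and with what is known about them.

\subsubsection*{The Metric Traveling Salesperson Problem (TSP)}

An instance is a finite metric space $(V,d)$, and the goal is to find a shortest
cycle through all of its points. The algorithm of Christofides~\cite{C76} and
Serdyukov~\cite{S78} has approximation ratio $3/2$. Karlin, Klein and Oveis
Gharan~\cite{KKO21} lowered this ratio by $10^{-36}$, and Gurvits, Klein and
Leake~\cite{GKL24} lowered it by $10^{-34}$.

Papadimitriou and Yannakakis~\cite{PY93} showed that the problem is APX-hard. The
explicit lower bound has since risen through $220/219$~\cite{PV06},
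$185/184$~\cite{L14}, $123/122$~\cite{KLS15} and $117/116$~\cite{CC22} to
$111/110$~\cite{NRT25}.

\subsubsection*{TSP with Bounded Metrics}

The \emph{$(1,B)$--TSP} is the special case in which all distances between
distinct points lie in $\{1,\ldots,B\}$. Here $B$ is a constant.

Berman and Karpinski~\cite{BK06} gave an $8/7$-approximation for $B=2$.
Engebretsen and Karpinski~\cite{EK06} proved the lower bounds $741/740$ for $B=2$
and $389/388$ for $B=8$. Karpinski and Schmied~\cite{KS12} obtained $535/534$ for
$B=2$ and $337/336$ for $B=4$. The bound for $B=2$ was recently raised to
$2639/2634$ by Liu, Spalding-Jamieson and Zheng~\cite{LSZ26}.

These results leave open how the bounded problems relate to the general one.
Karpinski and Schmied stress that their bounds come close to those then known for
arbitrary metrics. In discussing the asymmetric problem, they also point out that
bounded metrics could be easier than metrics whose distances grow with the
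instance. Particular hardness constructions have been adapted to bounded metrics,
as \cite{EK06} did with \cite{PV06}. To our knowledge, no general transfer in this
direction was known, either for lower bounds or for algorithms.

We answer the question for the symmetric problem. Let $\alpha_\infty$ and
$\alpha_B$ be the infima of the approximation ratios achievable in polynomial time
for the metric TSP and for the $(1,B)$--TSP. We prove that
\[
\lim_{B\to\infty}\alpha_B=\alpha_\infty ,
\]
by an explicit reduction with an explicit rate of convergence. The reduction also
shows that the global requirement of forming a single cycle does not affect the
threshold: it is enough to forbid cycles with fewer than a constant number of
points. We do not determine $\alpha_\infty$ or improve the numerical bounds above,
and our reduction does not cover the asymmetric TSP.

\subsubsection*{Overview of Known Results and Our Result}

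\begin{figure}[h]
\begin{center}
\begin{tabular}{||l|c|c||}
\hline\hline
 & Standard rounding & This paper\\
\hline
Largest distance needed to preserve & $O(n/\eps)$ & $2^{2^{O(\eps^{-4})}}$\\
the ratio within a factor $1+\eps$ & for $n$ points & for all $n$\\
\hline
Bound on $\alpha_\infty-\alpha_B$ obtained & none & $O((\log\log B)^{-1/4})$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Reductions from the metric TSP to instances with small integer distances.}
\end{figure}

\section{Preliminaries}

Let $(X,d)$ be a finite metric space. For a point or a set $P$, we write
$\ball(P,\rho)$ for the set of points at distance at most $\rho$ from $P$. A set is
\emph{$\rho$-separated} if its points have pairwise distances greater than $\rho$.
The length of a multigraph $F$ is $\ell(F)$. For $A\subseteq X$, the lengths of a
minimum spanning tree and of a shortest tour of $A$ are $\mst(A)$ and $\opt(A)$. A
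tour of one point has length zero, and a tour of two points uses their edge twice.

A multigraph is \emph{even} if all of its degrees are even. A connected even
multigraph that contains $A$ can be shortcut to a tour of $A$ that is no longer.
Likewise, a connected multigraph on $A$ whose only odd vertices are $a$ and $b$ can
be shortcut to a Hamiltonian $a$--$b$ path. In particular,
$\mst(A)\le\opt(A)\le 2\mst(A')$ for $A\subseteq A'$. Walking around a tree $T$ also
shows that
\begin{equation}\label{eq:tree}
k\rho\le 2\ell(T)\quad\text{if $k\ge2$ vertices are pairwise more than $\rho$ apart along $T$.}
\end{equation}

\begin{proposition}\label{p:patch}
Let $F$ be a multigraph and $Q$ a graph. Suppose that all odd vertices of $F$ belong
to $Q$ and that each component of $Q$ contains an even number of them. Then $F$ can be
made even by adding one or two copies of every edge of a spanning forest of $Q$.
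\end{proposition}
\begin{proof}
Pair up the odd vertices inside each component, and take the symmetric difference of
the forest paths that join the pairs. Add these edges once and the other forest edges twice.
\end{proof}

We call this operation \emph{patching $F$ with $Q$}. It adds length at most $2\ell(Q)$,
and it connects any two vertices that are connected in $Q$.

Throughout, $\eta$ is a sufficiently small positive constant such that $1/\eta$ is a
power of two; in particular $\eta\le1/128$. Constants hidden by $O(\cdot)$ are absolute.
Polynomial time means polynomial in the size of the original input, for fixed $\eta$.

Order the points of $X$ so that each is as far as possible from the set of its
predecessors. Let $N(\rho)$ consist of the first point and all points at distance more
than $\rho$ from their predecessors. The \emph{net} $N(\rho)$ is $\rho$-separated, every
point lies within distance $\rho$ of it, and $N(\rho')\subseteq N(\rho)$ for
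$\rho'\ge\rho$. The \emph{net graph} of $X$ joins $u$ and $v$ if both belong to
$N(\eta\, d(u,v))$. The following fact is standard; compare~\cite{BGK16}.

\begin{proposition}\label{p:net}
Any two points $u,v$ are joined in the net graph by a path of length at most
$(1+10\eta)\,d(u,v)$.
\end{proposition}
\begin{proof}
We use induction on $\rho=d(u,v)$. Choose $u',v'\in N(2\eta\rho)$ within distance
$2\eta\rho$ of $u$ and $v$. Then $0<d(u',v')\le(1+4\eta)\rho\le2\rho$, so $u'v'$ is an
edge. Together with the paths from $u$ to $u'$ and from $v'$ to $v$, it gives length at
most $(1+4\eta)\rho+4\eta(1+10\eta)\rho\le(1+10\eta)\rho$.
\end{proof}

\begin{definition}[Thin spaces and bands]
Let $q\ge1$. The space $X$ is \emph{$(q,r)$-thin} if $\mst(A)\le q\diam(A)$ for every
$A\subseteq X$ with $\diam(A)\le r$. It is \emph{$q$-thin} if this holds for every
$A\subseteq X$. It is a \emph{$q$-band at scale $r$} if it is $(q,r)$-thin and
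$\diam(X)\le qr$.
\end{definition}

Thus a band is essentially one-dimensional below the scale $r$ and is arbitrary between
$r$ and $qr$. Its smallest distance may be far smaller than $r$.

\begin{definition}[Simulation]
A \emph{$B$-simulation} of $X$ consists of a constant $C\ge0$, a possibly empty list of
instances $I_k$ of the $(1,B)$--TSP with weights $\mu_k>0$, and a polynomial time
procedure. Given a tour $\sigma_k$ of each $I_k$, the procedure returns a tour of $X$ of
length at most $C+\sum_k\mu_k\ell(\sigma_k)$. The \emph{value} of the simulation is
$C+\sum_k\mu_k\opt(I_k)$.
\end{definition}

Simulations can be \emph{averaged}. Given $m$ simulations of $X$, take all their instances,
divide all weights by $m$, and take the mean of the constants. The new procedure runs the
$m$ old ones and keeps the shortest tour. The new value is the mean of the old values.

\section{Related Work}

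\subsection{Restricting the Range of Distances}

Rounding all distances up to multiples of $\eps\diam(V)/n$ reduces the metric TSP to
integer distances of size $O(n/\eps)$; see, for example,~\cite{A98,BGK16}. For maximum
weight matching, Gupta and Peng~\cite{GP13} reduced the range of the weights to a constant.
They discard some weight classes, solve the groups of classes in between separately, and
merge the solutions. The choice of the discarded classes follows the shifting idea of
Baker~\cite{B94}, which we also use.

For the TSP, the scales cannot be separated by the lengths of the edges. A long chain of
closely spaced points consists of short edges, but it influences the tour at the scale of
its whole length. The chain may also have a fine structure, such as that of a ladder, which
makes its cost depend on whether the tour crosses it an odd or an even number of times.
Applying an $\alpha$-approximation first to these costs and then to the large scale problem
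would lose a factor $\alpha$ twice.

\subsection{Sparse and Dense Regions}

Bartal, Gottlieb and Krauthgamer~\cite{BGK16}, building on Arora~\cite{A98} and
Talwar~\cite{T04}, gave a randomized approximation scheme for metrics of bounded doubling
dimension. They cut out balls in which the minimum spanning tree is heavy and solve the
remaining sparse instances by dynamic programming. This is the work closest to ours in
technique. We take from it the test for heavy balls, the use of tours that respect a
hierarchy of nets, and the patching along boundaries.

Their estimates depend on the dimension, and in our setting there is no bound on it. We
use instead a quantity that telescopes over the scales, in the spirit of Jones's traveling
salesman theorem~\cite{J90}. Two further ideas come from elsewhere. Forcing an edge by
subdividing it is familiar from the hardness proofs in~\cite{PV06,L14,KLS15}. Replacing a
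part with a small boundary by a small equivalent part is the idea of protrusion
replacement~\cite{BFL16}.

\subsection{Tours in Graphs of Small Treewidth}

Apart from textbook facts, the proof of our main theorem relies on one published result.

\begin{theorem}[Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN15}]\label{t:bckn}
Given a graph with nonnegative integer edge lengths and a tree decomposition of width $w$,
a shortest Hamiltonian cycle can be found deterministically in time $2^{O(w)}$ times a
polynomial in the input size.
\end{theorem}

\section{Our Contribution}

Our main result is the following reduction.

\begin{theorem}\label{t:main}
For every $\eps\in(0,1)$ there is an integer $B=B(\eps)\le 2^{2^{O(\eps^{-4})}}$ with the
following property. Given an instance $(V,d)$ of the metric TSP, one can construct
deterministically in polynomial time an instance $I$ of the $(1,B)$--TSP and rational
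numbers $\mu>0$ and $C\ge0$ such that:
\begin{enumerate}
\item[$(a)$] $\mu\opt(I)+C\le(1+\eps)\opt(V)$.
\item[$(b)$] Every tour $\sigma$ of $I$ can be converted in polynomial time into a tour of
$V$ of length at most $\mu\,\ell(\sigma)+C$.
\end{enumerate}
\end{theorem}

The theorem transfers algorithms from bounded to general metrics.

\begin{corollary}\label{c:alg}
An $\alpha$-approximation algorithm for the $(1,B(\eps))$--TSP yields a
$(1+\eps)\alpha$-approximation algorithm for the metric TSP. Consequently, for all $B\ge16$,
\[
\alpha_B\le\alpha_\infty\le\alpha_B+O\big((\log\log B)^{-1/4}\big).
\]
\end{corollary}
\begin{proof}
Since $C\ge0$ and $\alpha\ge1$, the tour from $(b)$ has length at most
\[
\mu\alpha\opt(I)+C\le\alpha(\mu\opt(I)+C)\le(1+\eps)\alpha\opt(V).
\]
For large $B$ we can choose $\eps=O((\log\log B)^{-1/4})$ with $B(\eps)\le B$. The second
claim follows because $1\le\alpha_B\le\alpha_\infty\le3/2$.
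\end{proof}

The same proof applies to randomized algorithms. In the other direction, the theorem
transfers lower bounds from general to bounded metrics.

\begin{corollary}
Let $g>1+\eps$. Suppose that it is NP-hard, given a metric space $V$ and a number $z$, to
distinguish $\opt(V)\le z$ from $\opt(V)>gz$. Then the same holds for the
$(1,B(\eps))$--TSP with $g/(1+\eps)$ in place of $g$.
\end{corollary}
\begin{proof}
Put $z'=((1+\eps)z-C)/\mu$. If $\opt(V)\le z$, then $\opt(I)\le z'$ by $(a)$. If
$\opt(V)>gz$, then $(b)$ gives $\opt(I)>(gz-C)/\mu\ge gz'/(1+\eps)$.
\end{proof}

Karpinski and Schmied~\cite{KS12} name the poor definability of the metric TSP as an
obstacle to better lower bounds. Up to an arbitrarily small loss, the problem can be
replaced by one with bounded weights whose feasibility is checked locally. A
\emph{$k$-cycle cover} is a set of disjoint cycles that cover all points and have at least
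$k$ points each. Let $\gamma_{B,k}$ be the infimum of the polynomial time approximation
ratios for finding a shortest $k$-cycle cover in a metric with distances in
$\{1,\ldots,B\}$ and at least $k$ points.

\begin{corollary}
If $B\ge B(\eps)$ and $k\ge B/\eps$, then $|\alpha_\infty-\gamma_{B,k}|=O(\eps)$.
\end{corollary}
\begin{proof}
A tour of $n\ge k$ points is a $k$-cycle cover. Conversely, a $k$-cycle cover has length at
least $n$, and its cycles can be merged into a tour at an extra cost of at most
$Bn/k\le\eps n$. Hence $\gamma_{B,k}$ and $\alpha_B$ agree within a factor $1+\eps$. Now
apply Corollary~\ref{c:alg}.
\end{proof}

Theorem~\ref{t:main} follows from two reductions. The first splits an arbitrary metric
into bands and a thin remainder.

\begin{theorem}\label{t:split}
Let $K=\eta^{-3}$ and $q=2\eta^{-5}(128\eta^{-2})^K$. Let $V$ have $n$ points and integer
distances between $1$ and $n/\eta$. For each of $K$ offsets one can construct in polynomial
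time a number $C\ge0$, a $q$-thin subspace $X^*$ of $V$, and metric spaces $H_j$ on subsets
of $V$, with integer distances at most $n/\eta$, such that:
\begin{enumerate}
\item[$(a)$] Each $H_j$ is a $q$-band at a known scale, which is a power of two between
$1/q$ and $n/\eta$.
\item[$(b)$] Tours of $X^*$ and of all $H_j$ can be combined in polynomial time into a tour
of $V$ whose length exceeds their total length by at most $C$.
\item[$(c)$] The mean of $C+\opt(X^*)+\sum_j\opt(H_j)$ over the offsets is at most
$(1+O(\eta))\opt(V)$.
\end{enumerate}
\end{theorem}

The second removes the small distances from a band.

\begin{theorem}\label{t:sim}
Let $q\ge1$ and $r$ be powers of two, with $q$ constant, and put $M=q/\eta$ and
$B=M^{M/\eta+3}$. Let $X$ be a $q$-band at scale $r$ with at most $n$ points and integer
distances at most $n/\eta$. Then one can construct in polynomial time a $B$-simulation of
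$X$ of value at most $(1+O(\eta))\opt(X)$. Its weights are powers of two between $r/B^2$
and $r$.
\end{theorem}

Section~\ref{s:thin} treats thin spaces. Theorems~\ref{t:split}, \ref{t:sim}
and~\ref{t:main} are proved in Sections~\ref{s:split}, \ref{s:sim} and~\ref{s:main}.

\section{Approximating Tours in Thin Spaces}\label{s:thin}

Thin spaces have bounded doubling dimension, so \cite{BGK16} gives a randomized
approximation scheme for their tours. We need a deterministic scheme that also handles
paths, and thinness allows a short proof.

\begin{proposition}\label{p:ptas}
Let $q$ be constant, and let $U$ be $q$-thin with at most $n$ points and integer distances
at most $n/\eta$. One can compute in polynomial time a tour of $U$, and for given $a\ne b$ a
Hamiltonian $a$--$b$ path of $U$, each within a factor $1+10\eta$ of the optimum.
\end{proposition}
\begin{proof}
Let $G$ be the net graph of $U$. By Proposition~\ref{p:net}, it suffices to find a shortest
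closed walk, or $a$--$b$ walk, that visits all vertices of $G$. We first show that $G$ has
logarithmic treewidth. By thinness, a $\rho'$-separated subset of a ball of radius $2\rho$
has at most $1+4q\rho/\rho'$ points.

Let $W\subseteq U$ with $|W|>18q$. Choose $p\in U$ and $\rho>0$, with $\rho$ minimal, such
that $\ball(p,\rho)$ contains at least $|W|/(18q)$ points of $W$. The set $\ball(p,2\rho)$
is covered by at most $9q$ balls of radius $\rho/2$, so it contains at most $|W|/2$ points
of $W$. For $t\in[\rho,2\rho]$, let $Z_t$ consist of the inner ends of the edges of $G$ that
leave $\ball(p,t)$. Every component of $G-Z_t$ contains at most $(1-\frac1{18q})|W|$ points
of $W$.

Choose $t$ uniformly at random. An edge with length in $(2^{i-1},2^i]$ has its ends in
$N(\eta2^{i-1})$. At most $1+8q\rho/(\eta2^i)$ points of this net lie in $\ball(p,2\rho)$.
Each is the inner end of such a leaving edge with probability at most $\min\{1,2^i/\rho\}$.
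So each $i$ contributes at most $9q/\eta$ to the expected size of $Z_t$. We can therefore
find a $t$ with $|Z_t|\le k$, where $k=O((q/\eta)\log(n/\eta))$ is an integer.

Now apply the usual recursive construction of a tree decomposition from separators
\cite[Section~7.6]{CFK15}, with boundaries $W$ of size at most $w=\lceil18q(k+1)\rceil$.
Each step adds a separator and one further vertex to the current bag. The new boundaries
have size at most $(1-\frac1{18q})w+k+1\le w$. We obtain a decomposition of width $O(w)$.

It remains to pass from walks to Hamiltonian cycles. Duplicate bags so that the
decomposition tree has maximum degree three and each edge of $G$ is assigned to its own
bag. Replace every vertex by one copy for each bag that contains it, and join its copies in
adjacent bags by edges of length zero. Let each edge of $G$ join the copies in its bag.
This keeps the optimal walk lengths, and the new graph has maximum degree four. Some optimal
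walk uses every edge at most twice, so it visits every vertex at most five times.

Replace each vertex by five twins, which inherit its edges and are joined to each other at
length zero. Shortest spanning closed walks now correspond to shortest Hamiltonian cycles.
For the $a$--$b$ problem, add a path on three new vertices. Join one end to the twins of a
copy of $a$ and the other end to the twins of a copy of $b$, with all new edges of length
zero. The width is still $O(w)$, and $2^{O(w)}$ is polynomial in $n$. Theorem~\ref{t:bckn}
completes the proof.
\end{proof}

\section{Splitting a Metric into Bands}\label{s:split}

\subsection{Main Ideas}

We go through a sequence of widely spaced scales $R$, starting with the smallest. At each
scale we cut out a neighborhood of the balls whose spanning trees are much longer than $R$,
and we leave only a net in its place. The remaining space is then thin up to the scale of
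that net. The part cut out becomes a band once its distances are capped at $14R$.

The cost of the cut is governed by the number of net points near the heavy balls. In a
general metric this number can be large. We show that it is large only when the length of
a spanning tree of $V$, measured at a given resolution, drops as the resolution passes $R$.
The total drop over all scales is at most $\mst(V)$. Averaging over shifts of the sequence
of scales therefore makes the cost small.

\subsection{Constructing the Bands from $V$}

In this section $N(\cdot)$ denotes the nets of $V$. Put $\beta=128\eta^{-2}$ and
$\Lambda=\beta^K$, so that $q=2\eta^{-5}\Lambda$. Fix an offset $o\in\{0,\ldots,K-1\}$, and
define for $j\ge-1$
\[
R_j=\beta^{o+jK},\qquad \lambda_j=\eta R_j,\qquad \delta_j=\eta^2R_j .
\]
Note that $1/q\le\delta_{-1}<1$. Let $J$ be the first index with $\delta_J\ge n/\eta$.

Starting from $X_0=V$, round $j=0,\ldots,J$ constructs $H_j\subseteq X_j$ and
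$X_{j+1}\subseteq X_j$. We maintain $N(\delta_j)\subseteq X_j$. While discussing one round
we omit the index $j$ and write $X'$ for $X_{j+1}$.

A point $y\in N(\delta)$ is \emph{heavy} if $\mst(X\cap\ball(y,R))>\eta^{-3}R$. Let $P$ be
a maximal $4R$-separated set of heavy points. Every heavy point lies within distance $4R$ of
$P$. If $P$ is empty, put $H=\emptyset$ and $X'=X$; such a round contributes no band.
Otherwise, put
\[
Y=N(\delta)\cap\ball(P,8R),
\]
and let $Z$ be a maximal $R/2$-separated subset of $\{y\in Y: d(y,P)\ge5R\}$.

No $z\in Z$ is heavy, so we can find a Hamiltonian path of $X\cap\ball(z,R)$ of length at
most $2\eta^{-3}R$. Divide its vertices into at most $3\eta^{-4}$ subpaths of length at most
$\lambda$. We call these subpaths \emph{runs}. For $t\in[6R,7R]$, define the \emph{shell}
\[
S=\{x\in X:\ |d(x,P)-t|\le\lambda\}.
\]
A point of $S$ is within distance $\delta$ of a net point $y$ with $5R\le d(y,P)\le8R$. So
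it is within distance $\delta$ of $Y$ and within distance $R$ of $Z$, and it lies on a run.

The values of $t$ for which a given run meets $S$ lie in an interval of length
$4\lambda=4\eta R$. We can therefore choose $t$ such that at most $12\eta^{-3}|Z|$ runs meet
$S$. With this $t$, put
\[
H=X\cap\ball(P,t),\qquad X'=(X\setminus H)\cup N(\delta).
\]
As a metric space, $H$ carries the \emph{capped metric} $\min\{d,14R\}$, and $\opt(H)$
refers to this metric. Finally, put $X^*=X_{J+1}$.

\begin{proposition}\label{p:thin}
Each $X_{j+1}$ is $(q,\delta_j)$-thin. Each nonempty $H_j$ is a $q$-band at scale
$\delta_{j-1}$, and $X^*$ is $q$-thin.
\end{proposition}
\begin{proof}
The space $X_0$ is $(q,\delta_{-1})$-thin because $\delta_{-1}<1$. By induction, it is
enough to consider sets $A\subseteq X_{j+1}$ with $\delta_{j-1}<\diam(A)\le\delta_j$. Such a
set contains a point $x\notin N(\delta_j)$, and then $x\notin H_j$. A nearest point
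$y\in N(\delta_j)$ to $x$ is not within distance $4R_j$ of $P_j$, so it is not heavy. Since
$A\subseteq X_j\cap\ball(y,R_j)$, we get
\[
\mst(A)\le2\eta^{-3}R_j=q\delta_{j-1}\le q\diam(A).
\]
The space $H_j$ inherits $(q,\delta_{j-1})$-thinness from $X_j$, and its diameter is at most
$14R_j\le q\delta_{j-1}$. The last claim follows from $\diam(V)\le\delta_J$.
\end{proof}

\begin{proposition}\label{p:heavy}
In every round, $R|P|\le\eta^3\opt(H)$.
\end{proposition}
\begin{proof}
View an optimal tour of $H$ as a circle of circumference $\opt(H)$. For $p\in P$, put
$A_p=X\cap\ball(p,R)\subseteq H$, and mark all positions that are within distance $R$, along
the circle, of a point of $A_p$. If two consecutive points $u,v$ of $A_p$ are joined by an
arc of length $m$, then the marked part of this arc has length $\min\{m,2R\}\ge d(u,v)$.
Hence the marked positions have total length at least $\mst(A_p)>\eta^{-3}R$. Different sets
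$A_p$ are more than $2R$ apart, also in the capped metric, so their marked positions are
disjoint.
\end{proof}

\subsection{Constructing a Tour of $V$ from Tours of the Bands}

For a point $v$, let $p(v)$ be a nearest point of $P$. Let $\Phi$ be a maximal forest on $P$
among the edges of length at most $28R$. Then $\ell(\Phi)\le28R|P|$, and points of $P$ at
distance at most $28R$ lie in the same component of $\Phi$.

\begin{proposition}\label{p:combine}
Tours of $X'$ and $H$ can be combined into a tour of $X$ whose length exceeds their total
length by at most $56R|P|$.
\end{proposition}
\begin{proof}
In the tour of $H$, replace every edge $uv$ with $d(u,v)>14R$ by the edges $u\,p(u)$ and
$v\,p(v)$, omitting loops. Each of these has length at most $7R$. So the $d$-length of the
resulting multigraph is at most the capped length of the tour. Each of its components meets
$P$, and all of its odd vertices lie in $P$.

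Every edge $uv$ of this multigraph has length at most $14R$, so $d(p(u),p(v))\le28R$. Thus
the odd vertices of any one component lie in a single component of $\Phi$, and we may patch
with $\Phi$. Adding the tour of $X'\supseteq P$ gives a connected even multigraph on $X$.
\end{proof}

\subsection{Constructing Tours of the Bands from a Tour of $V$}

The constructions in this subsection are needed only for the analysis. Put
\[
\omega=24\eta^{-2}R|Z|+8R|Y|+28R|P|,
\]
with $\omega=0$ if $P$ is empty.

For $W\subseteq S$ we define a graph $Q(W)$ on $W\cup Y$. It contains $\Phi$ and the edges
$y\,p(y)$ for $y\in Y\setminus P$. For each run that meets $W$, it also contains the run
shortcut to its points in $W$, and an edge of length at most $\delta$ from one of these
points to $Y$. Each such run costs at most $2\lambda$. Hence $\ell(Q(W))\le\omega$, and all
edges of $Q(W)$ have length at most $28R$.

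Every vertex $v$ of $Q(W)$ is connected to $p(v)$ in $Q(W)$. This is clear for $v\in Y$. A
vertex $v\in W$ is connected to some $y\in Y$ with $d(v,y)\le2\lambda$, and then
$d(p(v),p(y))\le28R$.

Call a multigraph \emph{$j$-admissible} if it is connected and even, has vertex set $X_j$,
and each of its edges is either shorter than $\lambda_j$ or an edge of the net graph of $V$.

\begin{proposition}\label{p:cut}
For every $j$-admissible $F$ there is a $(j+1)$-admissible $F'$ with
\[
\opt(H_j)+\ell(F')\le\ell(F)+6\omega_j .
\]
\end{proposition}
\begin{proof}
If $P$ is empty, take $F'=F$. Otherwise, note that an edge of $F$ of length at least
$\lambda$ has both ends in $N(\eta\lambda)=N(\delta)$. Let $D$ be the multigraph formed by
the edges of $F$ that are shorter than $\lambda$ and have an end in $H$.

\emph{The multigraph $F'$.} At a vertex of $X\setminus X'=H\setminus N(\delta)$, all edges
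of $F$ belong to $D$. So $F-D$ can be regarded as a multigraph on $X'$. Its odd vertices are
those of $D$.

A vertex of $D$ that belongs to $X'$ lies in $Y$ or in $S\setminus H$. For each edge $uv$ of
$D$ we have $d(p(u),p(v))\le14R+3\lambda\le28R$. Therefore, for each component of $D$, all
of its vertices in $X'$ lie in one component of $Q(S\setminus H)$. These include all of its
odd vertices.

We obtain $F'$ by patching $F-D$ with $Q(S\setminus H)$, whose vertices lie in $X'$. It is
connected, because a path in $D$ between two vertices of $X'$ can be replaced by a path in
the patch. The new edges have length at most $28R_j<\lambda_{j+1}$, so $F'$ is
$(j+1)$-admissible. Moreover,
\[
\ell(F')\le\ell(F)-\ell(D)+2\omega .
\]

\emph{The tour of $H$.} Let $D_0$ consist of the edges of $D$ with both ends in $H$. At a
vertex of $H\setminus(S\cup Y)$, all edges of $F$ are shorter than $\lambda$ and stay in
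$H$, so they belong to $D_0$. Hence all odd vertices of $D_0$ lie in $S\cup Y$. Since $F$
is connected and contains $Y$, every component of $(H,D_0)$ meets $S\cup Y$.

Make $Q(S)$ connected by adding fewer than $|P|$ edges between points of $P$. The result has
capped length at most $\omega+14R|P|\le2\omega$. Patching $(H,D_0)$ with it and shortcutting
in the capped metric gives $\opt(H)\le\ell(D)+4\omega$.
\end{proof}

It remains to bound the losses $\omega_j$. Embed $V$ isometrically in $\mathbb R^n$ with the
maximum norm, by $v\mapsto(d(v,u))_{u\in V}$. Let $\Gamma$ be the union of the line segments
along the edges of a minimum spanning tree of $V$. For $\rho>0$, define
\[
h(\rho)=\inf\Big\{\sum_{U\in\mathcal U}\diam(U):\ \mathcal U
\text{ is a finite cover of $\Gamma$ by sets of diameter at most }\rho\Big\}.
\]
The function $h$ is nonincreasing, and $0\le h\le\mst(V)$. Put
$e_j=h(\delta_j/4)-h(20R_j)\ge0$.

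\begin{proposition}\label{p:loss}
In every round, $\omega=O(\eta)\opt(H)+O(\eta^{-2})\,e$.
\end{proposition}
\begin{proof}
We may assume $P\ne\emptyset$. We claim that, for $\delta\le\rho\le R$, every
$\rho$-separated set $A\subseteq V\cap\ball(P,8R)$ satisfies
\begin{equation}\label{eq:content}
\rho|A|\le80R|P|+4e .
\end{equation}
This is clear if $|A|\le1$. Otherwise, let $\mathcal U$ be a finite cover of $\Gamma$ by
sets of diameter at most $\delta/4$.

Fix $a\in A$. Since $\Gamma$ is connected and contains another point of $A$, the distance
from $a$ takes every value in $[0,\rho/4]$ on $\Gamma$. On a set $U$ this distance varies by
at most $\diam(U)$. So the members of $\mathcal U$ that meet the ball of radius $\rho/4$
around $a$ have total diameter at least $\rho/4$.

No member of $\mathcal U$ meets two of these balls, and every member that meets one of them
lies within distance $10R$ of $P$. Replace all such members by the $|P|$ balls of radius
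$10R$ around the points of $P$. This shows
\[
h(20R)\le\sum_{U\in\mathcal U}\diam(U)-\rho|A|/4+20R|P| ,
\]
and \eqref{eq:content} follows by taking the infimum over $\mathcal U$.

Apply \eqref{eq:content} to $Y$ with $\rho=\eta^2R$ and to $Z$ with $\rho=R/2$. We get
$\omega=O(\eta^{-2})(R|P|+e)$, and Proposition~\ref{p:heavy} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:split}}

Part $(a)$ and the thinness of $X^*$ are Proposition~\ref{p:thin}. Put
$C=56\sum_jR_j|P_j|$. Part $(b)$ follows by applying Proposition~\ref{p:combine} for
$j=J,\ldots,0$. There are $O(\log(n/\eta))$ rounds, and each takes polynomial time.

For $(c)$, write $\Theta=\opt(X^*)+\sum_j\opt(H_j)$. By Proposition~\ref{p:net}, there is a
$0$-admissible multigraph of length at most $(1+10\eta)\opt(V)$. Applying
Propositions~\ref{p:cut} and~\ref{p:loss} in all rounds gives
\begin{equation}\label{eq:theta}
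\Theta\le(1+10\eta)\opt(V)+O(\eta)\,\Theta+O(\eta^{-2})\sum_je_j .
\end{equation}
The intervals $[\delta_j/4,20R_j]$ have the form $[\eta^2\beta^m/4,20\beta^m]$ with
$m=o+jK$. Since $\eta^2\beta/4=32$, they are pairwise disjoint over all offsets and rounds.
As $h$ is monotone, the sum of all $e_j$ over all offsets is at most $\mst(V)$.

So the mean of $\sum_je_j$ over the offsets is at most $\eta^3\opt(V)$. For small $\eta$,
inequality \eqref{eq:theta} now shows that the mean of $\Theta$ is at most
$(1+O(\eta))\opt(V)$. Finally, $C\le56\eta^3\Theta$ by Proposition~\ref{p:heavy}. \qed

\section{Simulating a Band by Bounded Metrics}\label{s:sim}

\subsection{Main Ideas}

We show that at most scales $\lambda$ below $r$, a band can be divided into few pieces, each
of which comes close to the others only near two terminals. A tour then treats a piece in
one of two ways, according to the parity of the number of times it crosses from one terminal
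to the other. The pieces are thin, so both costs can be computed almost exactly.

We replace each piece by a gadget of three paths with steps of length $\lambda$. The gadget
has nearly the same difference between the two costs, and its costs are at most those of the
piece, up to a small error. The remaining cost goes into the constant of the simulation.
An approximation algorithm that is run on the new instance does not multiply this constant,
which is why its ratio is paid only once.

If $\diam(X)\le r$, Proposition~\ref{p:ptas} already gives a simulation with no instances.
We therefore assume $\diam(X)>r$. In this section $N(\cdot)$ denotes the nets of $X$. Put
\[
L=M/\eta,\qquad \lambda_i=rM^{i-L-2}\quad(1\le i\le L+1).
\]
We have $M\ge128$ and $\lambda_i\le r/M$, so every net $N(\lambda_i)$ has at least two
points. Summing a geometric series shows that every multigraph $F$ satisfies
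\begin{equation}\label{eq:long}
\sum_{i=1}^L\lambda_i\cdot\big(\text{number of edges of $F$ longer than }\lambda_i\big)\le2\ell(F).
\end{equation}

\subsection{Constructing a Partition of $X$ into Pieces}

\begin{definition}[$\lambda$-partition]
A \emph{$\lambda$-partition} is a partition of $X$ into \emph{pieces}. Each piece $U$ has
\emph{terminals} $a_U,b_U\in U$, which may coincide, and satisfies the following conditions.
\begin{enumerate}
\item[$(i)$] $\diam(U)\le2M\lambda$.
\item[$(ii)$] $U$ has a spanning tree whose edges have length at most $100\lambda$.
\item[$(iii)$] If $u\in U$, $v\notin U$ and $d(u,v)\le\lambda$, then $u$ is within distance
$100\lambda$ of a terminal of $U$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:pieces}
One can compute in polynomial time, for $i=1,\ldots,L$, a $\lambda_i$-partition with $k_i$
pieces, such that
\[
\frac1L\sum_{i=1}^L\lambda_ik_i=O(\mst(X)/M).
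\]
\end{proposition}
\begin{proof}
We construct trees $T_1,\ldots,T_{L+1}$ of nonincreasing length with vertices in $X$. The
tree $T_1$ is a minimum spanning tree of $X$. Each $T_i$ contains $N(\lambda_i)$, and each
of its edges longer than $\lambda_i$ is an edge of $T_1$. Suppose that $T_i$ is given, and
write $\lambda=\lambda_i$.

\medskip\noindent\emph{Step 1: pruning.}
Let $T$ be the minimal subtree of $T_i$ that contains $N(\lambda_{i+1})$, and let $d_T$ be
the distance along $T$. A vertex of $T$ is \emph{key} if it lies in $N(\lambda_{i+1})$, has
degree at least three, or is an end of an edge of $T$ longer than $\lambda$. Every other
vertex has exactly two edges, both of length at most $\lambda$.

All leaves of $T$ lie in $N(\lambda_{i+1})$. So there are at most $2|N(\lambda_{i+1})|+2n_i$
key vertices, where $n_i$ is the number of edges of $T_1$ longer than $\lambda$.

A point $x\in X$ is \emph{stray} if its distance from the vertex set of $T$ exceeds
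$2\lambda$. For every other $x$, let $\pi(x)$ be a nearest vertex of $T$. Let $W_0$ be the
set of points of $N(\lambda)$ at distance more than $\lambda$ from the vertex set of $T$.
Every stray point is within distance $\lambda$ of $W_0$. Contract $T$ inside $T_i$, and apply
\eqref{eq:tree} to $W_0$ together with the contracted vertex. This gives
\begin{equation}\label{eq:w0}
\lambda|W_0|\le2(\ell(T_i)-\ell(T)).
\end{equation}

\noindent\emph{Step 2: shortening.}
A vertex $y$ of $T$ is \emph{folded} if no key vertex is within $d_T$-distance $20\lambda$
of it, and some vertex $y'$ of $T$ satisfies
\[
d(y,y')\le10\lambda\quad\text{and}\quad d_T(y,y')>20\lambda .
\]
Let $W_1$ be a maximal set of folded vertices with pairwise $d_T$-distances greater than
$40\lambda$, and fix a partner $y'$ for each $y\in W_1$. The vertices within $d_T$-distance
$20\lambda$ of $y$ form a path $\Pi_y$ without key vertices. The paths $\Pi_y$ are pairwise
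disjoint, and $y$ divides $\Pi_y$ into two \emph{arms}, each of length at least $19\lambda$.

Draw an arc from $y$ to $z$ if $y'\in\Pi_z$. This digraph on $W_1$ has no loops and has
out-degrees at most one, so we can properly color it with three colors. A largest color
class $W_2$ has size $m\ge|W_1|/3$, and $y'\notin\Pi_z$ for all $y,z\in W_2$.

Delete from $T$ the edges and inner vertices of the $2m$ arms of the vertices in $W_2$. This
leaves $2m+1$ components, of which $m$ are the single vertices $y\in W_2$. Adding the edges
$yy'$ attaches these to the other components and leaves a forest with $m+1$ components.
Restoring all arms would connect this forest, so restoring a suitable set of $m$ arms gives
a tree $T_{i+1}$.

This tree contains all key vertices, and its new edges have length at most
$10\lambda\le\lambda_{i+1}$. So it has the required properties. It omits $m$ arms, which
gives
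\begin{equation}\label{eq:w1}
\ell(T)-\ell(T_{i+1})\ge19\lambda m-10\lambda m\ge3\lambda|W_1| .
\end{equation}

\noindent\emph{Step 3: the pieces.}
We return to the tree $T$. Let $\mathcal C$ consist of the key vertices, the vertices of
$W_1$, and, for each $w\in W_0$, one vertex $y_w$ of $T$ within distance $4\lambda$ of $w$,
if there is one. A vertex of $T$ is \emph{covered} if it is within $d_T$-distance
$40\lambda$ of $\mathcal C$.

Let $y$ be uncovered. It is not folded, by the maximality of $W_1$, and no key vertex is
within $d_T$-distance $20\lambda$ of it. Hence, for all vertices $z$ of $T$,
\begin{equation}\label{eq:flat}
d(y,z)\le10\lambda\quad\Longrightarrow\quad d_T(y,z)\le20\lambda .
\end{equation}
Moreover, no stray point is within distance $3\lambda$ of $y$. Otherwise some $w\in W_0$
would be within distance $4\lambda$ of $y$. Then $y_w$ would exist and satisfy
$d(y,y_w)\le8\lambda$, and $y$ would be covered by \eqref{eq:flat}.

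The covered vertices induce at most $|\mathcal C|$ components of $T$. The uncovered vertices
have degree two, so they induce fewer than $|\mathcal C|$ paths, which link these components.
Divide the vertices of these paths into subpaths of length at most $M\lambda$, using at most
$|\mathcal C|+\ell(T)/(M\lambda)$ subpaths in total.

For each subpath $\Pi$ we form the piece $U=\pi^{-1}(\Pi)$, whose terminals are the ends of
$\Pi$. Conditions $(i)$ and $(ii)$ hold because $\Pi\subseteq U$ and every point of $U$ is
within distance $2\lambda$ of $\Pi$. For $(iii)$, let $u\in U$ and $v\notin U$ with
$d(u,v)\le\lambda$. Then $d(\pi(u),v)\le3\lambda$, so $v$ is not stray, and
$d(\pi(u),\pi(v))\le5\lambda$. By \eqref{eq:flat}, the path in $T$ from $\pi(u)$ to
$\pi(v)\notin\Pi$ has length at most $20\lambda$. It leaves $\Pi$ through one of its ends,
so $u$ is within distance $22\lambda$ of a terminal.

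Each remaining point is within distance $42\lambda$ of $\mathcal C$ or within distance
$\lambda$ of $W_0$. These points can be grouped into at most $|\mathcal C|+|W_0|$ pieces of
diameter at most $84\lambda$. Give each of these a single arbitrary terminal. Then
$(i)$--$(iii)$ hold for them as well.

\medskip\noindent\emph{Step 4: counting.}
By \eqref{eq:tree}, we have $|N(\lambda_{i+1})|\le2\mst(X)/(M\lambda_i)$. Together with
\eqref{eq:w0} and \eqref{eq:w1}, this gives
\[
\lambda_ik_i=O\big(\mst(X)/M+\lambda_in_i+\ell(T_i)-\ell(T_{i+1})\big).
\]
Sum over $i$. The second terms add up to at most $2\mst(X)$ by \eqref{eq:long}, and the
differences telescope to at most $\mst(X)$. Since $L\ge M$, the proposition follows.
\end{proof}

\subsection{Constructing the Instance $I_i$ from the Partition}

Fix $i$, and write $\lambda=\lambda_i$ and $k=k_i$. Each piece $U$ has diameter at most
$2M\lambda\le r$, so it is $q$-thin. By Proposition~\ref{p:ptas} we compute a tour of $U$,
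of length $t_U$, within a factor $1+10\eta$ of the optimum. If $a_U=b_U$, we put $c_U=t_U$,
and the \emph{gadget} of $U$ is the single vertex $a_U$.

Suppose that $a_U\ne b_U$, and put $d_U=d(a_U,b_U)$. We also compute a Hamiltonian
$a_U$--$b_U$ path of $U$, of length $p_U$, with the same guarantee. Adding the edge $a_Ub_U$
and shortcutting turns a path into a tour and a tour into a path. After replacing one of the
two by a shorter one if necessary, we may therefore assume $|p_U-t_U|\le d_U$.

Put $m=\lceil d_U/\lambda\rceil\le2M$, and choose $w\in\{0,\ldots,m\}$ with
\[
|\lambda(2w-m)-(p_U-t_U)|\le\lambda .
\]
The gadget of $U$ consists of a path with $m-w$ edges from $a_U$ to a junction vertex, and
two parallel paths with $w$ edges each from the junction to $b_U$. A path with no edges
identifies its ends. All other vertices are new, and all edges have length one.

Put $c_U=t_U-2d_U+5\lambda$. This is nonnegative because the tour of $U$ visits both
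terminals. Since $d_U\le\lambda m\le d_U+\lambda$, we have
\begin{equation}\label{eq:gadget}
\begin{aligned}
t_U+4\lambda&\le c_U+2\lambda m\le t_U+8\lambda,\\
p_U+4\lambda&\le c_U+\lambda(m+2w)\le p_U+8\lambda .
\end{aligned}
\end{equation}

A \emph{traversal} of this gadget is a multiset of its edges in which every vertex other
than the terminals has even degree and is connected to a terminal. It is \emph{odd} if $a_U$
has odd degree in it, and \emph{even} otherwise.

\begin{proposition}\label{p:gadget}
The gadget has a connected spanning even traversal of length $2m$, and a connected spanning
odd traversal of length $m+2w$. Every even traversal has length at least $2m-4$, and every
odd traversal has length at least $m+2w-4$.
\end{proposition}
\begin{proof}
For the even traversal, use the first path twice and each parallel path once. For the odd
one, use the first path once, one parallel path once, and the other twice.

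In any traversal, all edges of one path have multiplicities of the same parity, and at most
one of them is unused. So a path with $s$ edges costs at least $s$ if this parity is odd,
at least $2s-2$ if it is even, and at least $s-1$ in both cases. In an even traversal the
first path is even, so the total is at least $2(m-w)-2+2(w-1)=2m-4$. In an odd traversal
the first path and exactly one parallel path are odd, so the total is at least
$(m-w)+w+(2w-2)=m+2w-2$. The same bounds hold when a path has no edges.
\end{proof}

Let $G_i$ be the union of all gadgets, together with a \emph{link} of length
$\lceil d(a,a')/\lambda\rceil$ between any two terminals $a,a'$ of different pieces. Let
$I_i$ be the shortest path metric of $G_i$, and put $C_i=\sum_Uc_U$. The distances in $I_i$
are positive integers, and they are at most
\[
qr/\lambda_1+4M=qM^{L+1}+4M\le B .
\]
So $I_i$ is an instance of the $(1,B)$--TSP. It has $O(M|X|)$ points.

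\subsection{Constructing a Tour of $X$ from a Tour of $I_i$}

\begin{proposition}\label{p:decode}
A tour $\sigma$ of $I_i$ can be converted in polynomial time into a tour of $X$ of length at
most $C_i+\lambda\ell(\sigma)$.
\end{proposition}
\begin{proof}
Replace the edges of $\sigma$ by shortest paths. This gives a connected even spanning
multigraph in $G_i$, which induces a traversal of every gadget with two terminals. Replace
each odd traversal by the computed path of its piece, and each even traversal by the computed
tour. For a piece with one terminal, add the computed tour. Keep the links, now with their
lengths in $X$.

The result is a connected even multigraph on $X$. By Proposition~\ref{p:gadget} and
\eqref{eq:gadget}, the part inside a piece $U$ has length at most $c_U$ plus $\lambda$ times
the length used in its gadget. A link has length in $X$ at most $\lambda$ times its length
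in $G_i$.
\end{proof}

\subsection{Constructing a Tour of $I_i$ from a Tour of $X$}

Fix an optimal tour $\tau$ of $X$, and let $g_i$ be the number of its edges longer than
$\lambda_i$.

\begin{proposition}\label{p:encode}
$C_i+\lambda_i\opt(I_i)\le(1+10\eta)\opt(X)+O(M\lambda_ig_i+q\lambda_ik_i)$.
\end{proposition}
\begin{proof}
We first change $\tau$ so that it moves between pieces only along links. Consider an edge
$uv$ of $\tau$ between different pieces $U$ and $U'$. If it is longer than $\lambda$, replace
it by the walk $u,a_U,a_{U'},v$. By $(i)$, this adds at most $8M\lambda$. Otherwise, delete it.

Define a graph $Q$ as follows. For every piece $U$ and each of its terminals $a$, take a
minimum spanning tree of $U\cap\ball(a,100\lambda)$. By thinness it has length at most
$200q\lambda$. Add a maximal forest on the set of all terminals among the edges of length at
most $201\lambda$. Then $\ell(Q)=O(q\lambda k)$.

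By $(iii)$, the two ends of every deleted edge lie in the same component of $Q$. Patching
with $Q$ therefore gives a connected even multigraph $F$ on $X$ with
\[
\ell(F)\le\opt(X)+O(M\lambda g_i+q\lambda k).
\]
All edges of $F$ between different pieces join terminals, and there are at most $g_i+4k$ of
them.

Let $F_U$ be the multigraph that $F$ induces on a piece $U$. Only terminals can have odd
degree in $F_U$, and every component of $F_U$ contains a terminal. There are two cases.

\emph{Case 1: $a_U$ has odd degree in $F_U$.} Then $b_U\ne a_U$ has odd degree too and lies
in the same component. So $F_U$ is connected, and $p_U\le(1+10\eta)\ell(F_U)$. We replace
$F_U$ by the odd traversal of length $m+2w$.

\emph{Case 2: $F_U$ is even.} It has at most two components. By $(ii)$, they can be joined
by two copies of an edge of length at most $100\lambda$. Hence
$t_U\le(1+10\eta)(\ell(F_U)+200\lambda)$. We replace $F_U$ by the even traversal of length
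$2m$, or by the single vertex $a_U$ if the terminals coincide.

In both cases, $c_U$ plus $\lambda$ times the length of the replacement is at most
$(1+10\eta)\ell(F_U)+O(\lambda)$, by \eqref{eq:gadget} or because $c_U=t_U$. The replacements
and the edges of $F$ between pieces form a connected even spanning multigraph in $G_i$.
Rounding up the lengths of these last edges costs at most $\lambda(g_i+4k)$. Summing all
terms proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sim}}

By Proposition~\ref{p:decode}, the instance $I_i$ with weight $\lambda_i$ and constant $C_i$
is a $B$-simulation of $X$. Average these $L$ simulations. The weights $\lambda_i/L$ are
powers of two between $r/B^2$ and $r$. By Proposition~\ref{p:encode}, inequality
\eqref{eq:long} for $\tau$, and Proposition~\ref{p:pieces}, the value is at most
\[
(1+10\eta)\opt(X)+O\Big(\frac ML+\frac qM\Big)\opt(X)=(1+O(\eta))\opt(X).
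\]
\qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Let $n=|V|\ge2$ and $\theta=\eta\diam(V)/n$. The function $\lceil d/\theta\rceil$ is a
metric with integer distances between $1$ and $n/\eta$. After multiplication by $\theta$, it
is at least $d$ and exceeds $d$ on any tour by at most $n\theta\le\eta\opt(V)$. It therefore
suffices to treat this metric and to multiply $\mu$ and $C$ by $\theta$ at the end.

Apply Theorem~\ref{t:split}. For each offset, compute a tour of $X^*$ by
Proposition~\ref{p:ptas} and a $B$-simulation of every band by Theorem~\ref{t:sim}. By
Theorem~\ref{t:split}$(b)$, these together form a $B$-simulation of $V$. Its constant is the
sum of the constants of the bands, the length of the tour of $X^*$, and the number $C$ from
Theorem~\ref{t:split}.

Average over the offsets. By Theorem~\ref{t:split}$(c)$, we obtain a $B$-simulation of $V$ of
value at most $(1+O(\eta))\opt(V)$. Its weights $\mu_k$ are powers of two, and the ratio of
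any two of them is at most $qB^2n/\eta$.

It remains to merge its instances $I_k$ into one. Solve every instance with fewer than
$B/\eta$ points exactly, and move its weighted optimum into the constant. This does not
change the value. Call the new constant $C$. If no instance remains, let $I$ be a single
point and $\mu=1$.

Otherwise, let $\mu$ be the least remaining weight. Let $I$ be the disjoint union of
$\mu_k/\mu$ copies of each remaining $I_k$, with distance $B$ between points of different
copies. This is an instance of the $(1,B)$--TSP of polynomial size. Optimal tours of the
copies can be concatenated at an extra cost of at most $B\le\eta\opt(I_k)$ for each copy of
$I_k$. Hence
\[
\mu\opt(I)+C\le(1+\eta)\sum_k\mu_k\opt(I_k)+C\le(1+O(\eta))\opt(V).
\]
For a suitable $\eta=\Theta(\eps)$, this proves $(a)$.

For $(b)$, shortcut a given tour $\sigma$ of $I$ to each copy. Whenever $\sigma$ leaves a
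copy, it uses an edge of length $B$, which pays for the edge to its next point in that copy.
So the resulting tours have total length at most $\ell(\sigma)$. Let $\sigma_k$ be the
shortest of them among the copies of $I_k$. Then
$\sum_k\mu_k\ell(\sigma_k)\le\mu\,\ell(\sigma)$, and the procedure of the simulation returns
the required tour of $V$.

Finally, $\log q=O(\eta^{-3}\log(1/\eta))$ and $B=(q/\eta)^{q/\eta^2+3}$. Thus
\[
\log\log B=O(\eta^{-3}\log(1/\eta))=O(\eps^{-4}).
\]
\qed

\section{Further Research}

Both algorithms and lower bounds for the metric TSP may now be sought on bounded metrics
without loss. In particular, any ratio that is achieved for every fixed $B$ is achieved, up
to $\eps$, for all metrics, however badly the running time depends on $B$. By the reduction
of Traub, Vygen and Zenklusen~\cite{TVZ22}, it is then also achieved, up to $\eps$, for the
path version of the problem.

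Our bound on $B$ is doubly exponential because each of the two reductions averages over
scales. We do not know whether a single exponential or a polynomial in $1/\eps$ suffices.
Nor do we know whether $\alpha_B=\alpha_\infty$ for some finite $B$.

The corresponding question for the asymmetric TSP remains open. Our proofs repeatedly repair
parities along a forest, at a cost that does not depend on how many edges were cut. In the
asymmetric problem, in-degrees and out-degrees must be balanced instead. The cost of doing
so grows with the imbalance, so a reduction would have to control flows over long distances.

\end{document}
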